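# Approximate Hamming distance in a stream from one unbiased estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clifford and Starikovskaya showed that the Hamming distance between a pattern of length $n$ and every window of a stream can be $(1+\varepsilon)$-approximated in roughly $\sqrt n$ space. We give a short proof that also improves their bounds. For any polynomial alphabet it uses $O(\varepsilon^{-2}\sqrt n\log^{3/2}n)$ bits and $O(\varepsilon^{-2}\log n)$ worst-case time per symbol. The new step is to replace each text block by $O(\log n)$ prefixes of the pattern and to remember one random mismatch in each. This gives an unbiased estimator with constant relative variance, and the algorithm averages independent copies of it. The only algorithm we import is the fast Fourier transform.

## 1. Introduction

A pattern $P[0..n)$ is preprocessed, and then a text $T$ arrives one symbol at a time. Put
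$$d_i=\operatorname{Ham}(P,\,T[i..i+n)).$$
When $T[i+n-1]$ arrives, we must output a *$(1+\varepsilon)$-approximation* of $d_i$, that is, a number in $[d_i,(1+\varepsilon)d_i]$. Here $0<\varepsilon<1/2$.

We use a word RAM with $\Theta(\log n)$-bit words, and a symbol fits in a word. Everything retained counts as space, including random bits and information about $P$. The input is independent of the random bits. As in [CS], each output must be correct with constant probability.

### Known results

The main theorem of Clifford and Starikovskaya [CS, Theorem 3] and its extension to large alphabets [CS, Theorem 4] are the first two rows below. The three later results hold with high probability. The notation $\tilde O$ hides polylogarithmic factors.

| Source | Alphabet | Space in bits | Time per symbol |
|---|---|---|---|
| [CS] | binary | $O(\varepsilon^{-3}\sqrt n\log^2 n)$ | $O(\varepsilon^{-2}\log n)$ |
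| [CS] | polynomial | $O(\varepsilon^{-5}\sqrt n\log^4 n)$ | $O(\varepsilon^{-4}\log^3 n)$ |
| Starikovskaya, Svagerka, Uznański [SSU] | polynomial | $\tilde O(\varepsilon^{-2}\sqrt n)$ | $\tilde O(\varepsilon^{-2})$ |
| Chan et al. [CGKKP] | polynomial | $\tilde O(\varepsilon^{-3/2}\sqrt n)$ | $\tilde O(\varepsilon^{-3})$ |
| Uznański [U] | polynomial | $\min(\varepsilon^{-8/5}n^{2/5},\varepsilon^{-1}n^{1/2})\,n^{o(1)}$ | $\varepsilon^{-2}n^{o(1)}$ |

### What is new

**Theorem 1.** For any polynomial alphabet, there is a streaming algorithm that uses $O(\varepsilon^{-2}\sqrt n\log^{3/2}n)$ bits and $O(\varepsilon^{-2}\log n)$ worst-case time per symbol, and whose output at each alignment $i$ is a $(1+\varepsilon)$-approximation of $d_i$ with probability at least $3/4$.

This implies both streaming theorems of [CS], including their logarithmic factors. As usual, the median of $O(\log(1/\delta))$ independent runs fails with probability at most $\delta$. Section 6 derives the two communication theorems of [CS] from the same estimator.

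We do not improve the space bounds of [CGKKP] or [U]. The contribution is the proof.

The difficulty in this problem lies at the left end of the window. Those symbols arrived long ago, but they cannot be ignored when $d_i$ is small. The earlier proofs handle this as follows.

- **[CS]** stores logarithmically many reference alignments for each text block. Each is split into $\Theta(\varepsilon^{-2})$ parts, with a $\Theta(\varepsilon^{-2})$-dimensional sketch per part. Queries also use search trees and a table of approximate self-distances of the pattern.
- **[SSU]** subsamples each block at logarithmically many rates and selects a rate for each alignment. Both encoding and decoding call the algorithm of [CEPR] for $k$-mismatch matching with wildcards.
- **[CGKKP] and [U]** sample residue classes modulo random integers, and must then match many subsequences of the text exactly. For this, [U] imports the multi-stream dictionary matcher of [GKP]. The Fourier estimator in [U] has an additive error, so it does not suffice alone.

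We replace these constructions with Lemma 2. It is elementary, it does not involve $\varepsilon$, and its error bound holds for every outcome of the random choices. There is no case distinction between small and large distances. The parameter $\varepsilon$ enters only in a final application of Chebyshev's inequality.

**Credit.** Three ideas come from [CS]: cutting the window at a block boundary, sketching with products of signs, and using well-matching alignments at geometric scales as a substitute for the text. The two-part split of the window follows [SSU], whose encoding also stores sampled mismatches. Replacing a vector by one rescaled random coordinate is the basic step of Maurey's empirical method. Hashing the alphabet to two letters is due to Karloff [K].

We use one standard fact, as does [CS].

**Fact (FFT; see [FP]).** Let $x,y$ be integer vectors of length $L\le n$ with $O(\log n)$-bit entries. The $L$ correlations $\sum_{t=u}^{L-1}x[t]\,y[t-u]$, for $0\le u<L$, can be computed exactly in $O(L\log n)$ time and $O(L)$ words.

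We assume that $n$ exceeds a suitable constant, since otherwise we can store $P$ and the window. Until Section 5 the alphabet is $\{-1,+1\}$, so $(1-ab)/2$ is the indicator of $a\ne b$.

## 2. Two lemmas

The first lemma compresses a text block. If a suffix of the block is close to a prefix of $P$, then $P$ describes it well. If it is far, we can afford a large error on it.

**Lemma 2 (block code).** Let $X\in\{\pm1\}^L$ with $L\le n$, and put
$$h_u=\operatorname{Ham}(X[u..L),\,P[0..L-u))\qquad(0\le u<L).$$
There is a randomized code for $X$ of $O(\log n)$ words that decodes to an integer vector $\tilde X$ satisfying
$$\mathbb E\tilde X=X\qquad\text{and, always,}\qquad \sum_{t=u}^{L-1}\bigl|\tilde X[t]-X[t]\bigr|\le16h_u\quad\text{for every }u.$$
Given $P[0..L)$, encoding and decoding take $O(L\log n)$ time and $O(L)$ words.

*Proof.* Compute all $h_u$ by FFT. Let $a_1=0$, and let $a_{j+1}$ be the first $u>a_j$ with $h_u<h_{a_j}/2$, as long as one exists. Cut $X$ into pieces starting at $a_1,a_2,\dots$. The $h_u$ are integers in $[0,L]$, so there are at most $\log_2L+2$ pieces.

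Guess that each piece is a prefix of the pattern: put $G[t]=P[t-a_j]$ for $t$ in piece $j$. On that piece the guess is wrong at $m_j\le h_{a_j}$ positions. If $m_j>0$, choose one wrong position $r_j$ uniformly at random and correct it $m_j$ times over:
$$\tilde X[r_j]=G[r_j]+m_j\bigl(X[r_j]-G[r_j]\bigr)=(1-2m_j)\,G[r_j].$$
At all other positions put $\tilde X=G$. The code is the list of triples $(a_j,m_j,r_j)$. Apart from the FFT, encoding and decoding take linear time.

Each wrong position receives $m_j$ times its correction with probability $1/m_j$. Hence $\mathbb E\tilde X=X$.

On piece $j$, both $X$ and $\tilde X$ are at $\ell_1$-distance $2m_j$ from $G$, so they are within $4m_j$ of each other. If $u$ lies in piece $j$, then $h_{a_j}\le2h_u$ by the choice of the cuts. Therefore
$$\sum_{t\ge u}\bigl|\tilde X[t]-X[t]\bigr|\le4\sum_{l\ge j}h_{a_l}\le8h_{a_j}\le16h_u.\qquad\blacksquare$$

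(If only fair coins are available, round $m_j$ up to a power of two $M_j$ and draw $\rho$ uniformly from $\{1,\dots,M_j\}$. Correct the $\rho$-th wrong position $M_j$ times over, if it exists. This turns 16 into 24 and changes only constants below.)

The second lemma is the known analysis of the sketch of [AMS] with product signs [IM, BCLMO]. We include its proof. Fix a block length $B$. Take independent uniform signs $\alpha_r$ for $0\le r<B$ and $\beta_k$ for $0\le k<\lceil n/B\rceil$, and define
$$s(kB+r)=\beta_k\alpha_r .$$

**Lemma 3.** For $x\in\mathbb R^n$, the sum $S=\sum_j s(j)x_j$ satisfies $\mathbb ES^2=\|x\|_2^2$ and $\mathbb ES^4\le9\|x\|_2^4$.

*Proof.* A sum of reals $c_r$ with independent uniform signs has second moment $\|c\|_2^2$ and fourth moment $3\|c\|_2^4-2\sum_rc_r^4\le3\|c\|_2^4$.

Pad $x$ with zeros, and put $y_k=\sum_r\alpha_rx_{kB+r}$ and $e_k=\sum_rx_{kB+r}^2$. Then $\mathbb Ey_k^2=e_k$, $\mathbb Ey_k^4\le3e_k^2$, and $S=\sum_k\beta_ky_k$. Averaging over $\beta$ first gives $\mathbb ES^2=\sum_ke_k=\|x\|_2^2$. With Cauchy–Schwarz it also gives
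$$\mathbb ES^4\le3\sum_{k,l}\mathbb E[y_k^2y_l^2]\le9\sum_{k,l}e_ke_l=9\|x\|_2^4.\qquad\blacksquare$$

## 3. The estimator

Let $B\le n$, and call $T[vB..(v+1)B)$ *block $v$*. Applying Lemma 2 to every block gives a random sequence $\tilde T$.

Consider an alignment $i$ that starts in block $v$, and let $g=(v+1)B$. Split its window into the *head* $[i,g)$ and the *tail* $[g,i+n)$. Let $h$ be the number of mismatches in the head, so the tail has $d_i-h$.

**Head.** Count mismatches as if $\tilde T$ were the text:
$$H_i=\frac12\sum_{t=i}^{g-1}\bigl(1-\tilde T[t]\,P[t-i]\bigr).$$
With $T$ in place of $\tilde T$, this expression equals $h$. Lemma 2 with $u=i-vB$, for which $h_u=h\le d_i$, therefore gives
$$\mathbb EH_i=h,\qquad |H_i-h|\le8d_i.\tag{1}$$

**Tail.** Define
$$Y_i=\sum_{t=g}^{i+n-1}s(t-g)\,T[t],\qquad W_u=\sum_{j=0}^{n-u-1}s(j)\,P[u+j]\quad(1\le u\le B).$$
Put $S_i=(Y_i-W_{g-i})/2$. Then $S_i=\sum_js(j)x_j$, where $x_j=(T[g+j]-P[g-i+j])/2$ is $\pm1$ at a mismatch of the tail and $0$ at a match. By Lemma 3,
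$$\mathbb ES_i^2=d_i-h,\qquad \mathbb ES_i^4\le9(d_i-h)^2.\tag{2}$$

**Sum.** The estimator is $Z_i=H_i+S_i^2$. By (1), (2) and the triangle inequality in $L^2$,
$$\mathbb EZ_i=d_i,\qquad \sqrt{\mathbb EZ_i^2}\le h+8d_i+3(d_i-h)\le11d_i.\tag{3}$$

## 4. Computing the estimator in a stream

**Lemma 4.** With $B=\lceil\sqrt{n\log n}\,\rceil$, each $Z_i$ can be output when $T[i+n-1]$ arrives, using $O(B)$ words and $O(\log n)$ worst-case time per symbol.

*Proof.* From preprocessing we keep $\alpha$, $\beta$, $P[0..B)$ and $W_1,\dots,W_B$.

The values $Y_i$ for the alignments starting in block $v$ are successive values of a single running sum, $\sum_{t\ge g}s(t-g)T[t]$. A complete block $v+1+k$ contributes $\beta_kA_{v+1+k}$ to this sum, where
$$A_w=\sum_{r<B}\alpha_r\,T[wB+r].$$

Let $q=\lfloor n/B\rfloor-1\ge2$. While block $w$ arrives, do the following, skipping blocks with negative indices.

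1. **Read block $w$.** Buffer it and accumulate $A_w$.
2. **Compress block $w-1$.** Compute its code and then erase its symbols.
3. **Prepare block $v=w-q$.** Decode it and compute its $B$ values $H_i$ by one FFT correlation. Open its running sum at the start of block $w$. In the course of block $w$, add to it the contributions $\beta_kA_{v+1+k}$ of blocks $v+1,\dots,w-1$.

These tasks take $O(B\log n+n/B)=O(B\log n)$ steps, which we spread evenly over the $B$ arrivals. In addition, each arriving symbol is added, with the appropriate sign, to every open running sum. We then output the $Z_i$ that is due, in constant time. After the last output for block $v$, we discard all its data, including its running sum.

Since $(q+1)B\le n<(q+2)B$, the outputs for block $v$ fall due no earlier than the last symbol of block $v+q$ and no later than block $v+q+2$. So the preparation finishes in time, and at most three running sums are open at once. The time per symbol is $O(\log n)$.

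At any moment we hold codes and sums $A_w$ for $O(n/B)$ blocks, in a cyclic buffer, with positions stored relative to their blocks. Everything else fits in $O(1)$ arrays of $O(B)$ words. The total is $O(B+(n/B)\log n)=O(B)$ words. $\blacksquare$

The theorem places no bound on preprocessing, but it is cheap too. With $P$ padded by zeros, $W_u=\sum_k\beta_k\sum_r\alpha_rP[kB+u+r]$. For each $k$, one correlation of length $2B$ gives the inner sums for all $u$. So one pass over $P$, with $O(n\log n)$ time and $O(B)$ words, suffices.

## 5. Proof of Theorem 1

If $\varepsilon\le n^{-1/2}$, store $P$ and the window and compare them directly. This meets both bounds. Otherwise, all numbers below have $O(\log n)$ bits.

View symbols as bit strings of length $O(\log n)$. Choose a uniform bit string $z$ of that length, and map each symbol $c$ to $(-1)^{\langle z,c\rangle}$. This takes $O(\log n)$ time per symbol. Equal symbols stay equal, and distinct symbols stay distinct with probability exactly $1/2$. So the distances $d_i'$ between the mapped strings satisfy $d_i'\le d_i$ and $\mathbb Ed_i'=d_i/2$.

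Run Lemma 4 on the mapped strings. Applying (3) conditionally on $z$ gives
$$\mathbb E[2Z_i]=d_i,\qquad \operatorname{Var}[2Z_i]\le\mathbb E[(2Z_i)^2]\le(22d_i)^2.$$

Run $K=\lceil(132/\varepsilon)^2\rceil$ independent copies, each with its own $z$, and let $D_i$ be the average of their values $2Z_i$. If $d_i=0$, then $D_i=0$ always. Otherwise Chebyshev's inequality gives
$$\Pr\bigl[\,|D_i-d_i|>\varepsilon d_i/3\,\bigr]\le\frac{9\cdot22^2}{K\varepsilon^2}\le\frac14 .$$

Output $D_i/(1-\varepsilon/3)$. Since $(1+\varepsilon/3)/(1-\varepsilon/3)\le1+\varepsilon$, this lies in $[d_i,(1+\varepsilon)d_i]$ with probability at least $3/4$.

The copies use $O(KB\log n)=O(\varepsilon^{-2}\sqrt n\log^{3/2}n)$ bits and $O(K\log n)=O(\varepsilon^{-2}\log n)$ worst-case time per symbol. $\blacksquare$

## 6. The communication theorems

This section is not needed for Theorem 1. Let $|T|=2n$. The last player must output an estimate for every alignment, and each estimate must be a $(1+\varepsilon)$-approximation with probability at least $3/4$.

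**Corollary 5.**

(a) Suppose Alice holds $P$ and $T[0..n)$, and Bob holds $P$ and $T[n..2n)$. Then one message of $O(\varepsilon^{-2}\log^2n)$ bits from Alice to Bob suffices.

(b) Suppose Alice holds $P$, Bob holds $T[0..n)$, and Charlie holds $T[n..2n)$. Then one message from Alice to Bob and one from Bob to Charlie, each of $O(\varepsilon^{-2}\sqrt n\log n)$ bits, suffice.

Part (a) strengthens [CS, Theorem 1], which has $\varepsilon^{-4}$ in place of $\varepsilon^{-2}$. The stronger bound also follows from the prefix encoding of [SSU]. Part (b) is [CS, Theorem 2], which was proved there using approximate periods and run-length encodings.

*Proof.* As in Section 5, it suffices to produce an estimator satisfying (3) for $\pm1$ strings and to repeat it $O(\varepsilon^{-2})$ times. In each copy, Alice chooses $z$, and it is passed along at a cost of $O(\log n)$ bits.

(a) Alice sends the code of $T[0..n)$ from Lemma 2, which has $O(\log^2n)$ bits. Bob computes $H_i$ with $g=n$ and adds the exact number of mismatches in his own half. By (1), the result is unbiased and always within $8d_i$ of $d_i$.

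(b) Take $B=\lceil\sqrt n\,\rceil$ and $L=B\lceil\log n\rceil\le n$. Cut Bob's half into *segments* of length $L$ and a remainder shorter than $L$.

Alice sends $\alpha$, $\beta$, $W_1,\dots,W_B$ and $P[0..L)$. Bob forwards these. He adds the code of each segment, the sums $A_w$ of the blocks inside the segments, and the remainder verbatim. The number of bits is
$$O\bigl(B\log n+L+(n/L)\log^2n+(n/B)\log n\bigr)=O(\sqrt n\log n).$$

Charlie decodes $\tilde T$ on the segments and puts $\tilde T=T$ after them, where he knows the text. He can now compute every $H_i$ and $Y_i$, and hence every $Z_i$.

Because $B$ divides $L$, each head lies either in the part Charlie knows or inside one segment. In the first case $H_i$ is exact. In the second, Lemma 2 shows that $H_i$ is unbiased, with error at most 8 times the number of mismatches of alignment $i$ in that segment. This is at most $8d_i$. So (1) holds, (2) is unchanged, and (3) follows. $\blacksquare$
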